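\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title[Hamilton--Jacobi equations with rough diffusion]{Sharp Liouville results for Hamilton--Jacobi equations\\ with rough elliptic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of P.-L. Lions says that every entire solution of $\Delta u=|\nabla u|^m$, $m>1$, is constant. We determine the exponents for which this remains true when the Laplacian is replaced by an arbitrary uniformly elliptic operator with measurable coefficients. No sign or growth condition is imposed on the solution.

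For divergence form operators of $p$-Laplacian type in $\R^N$, $N\ge2$, and $m>p-1$, the theorem survives if and only if $m\le\max\{p,\,N(p-1)/(N-1)\}$. For nondivergence operators it survives if and only if $m\le2$. Up to the natural exponent, the proof gives a universal oscillation estimate, which also holds on manifolds with volume doubling and a Poincar\'e inequality. Beyond the thresholds, we construct smooth counterexamples, in divergence form for the $p$-Laplacian of a metric uniformly equivalent to the Euclidean one. Finally, an Ishii--Lions argument recovers the superquadratic nondivergence theorem under an explicit bound on the ellipticity ratio.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Liouville property, that is, the constancy of all entire solutions, for the equations
\begin{equation}\label{div}
\dv\mathcal A(x,u,\nabla u)=b(x)|\nabla u|^m,\qquad m>p-1>0,
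\end{equation}
and
\begin{equation}\label{nondiv}
\tr\bigl(A(x)D^2u\bigr)=|\nabla u|^m,\qquad m>1,
\end{equation}
in dimension $N\ge2$. Here $\mathcal A$ is a Carath\'eodory function, $b$ and the symmetric matrix $A$ are measurable, and we only assume
\begin{equation}\label{struct}
\mathcal A(x,t,\xi)\cdot\xi\ge\lambda|\xi|^p,\quad |\mathcal A(x,t,\xi)|\le\Lambda|\xi|^{p-1},\quad 1\le b\le\bar b,\quad \lambda I\le A\le\Lambda I,
\end{equation}
with $0<\lambda\le\Lambda$. Replacing $u$ by $-u$ changes the sign of the gradient term, so the source case is included. Equation \eqref{nondiv} is the Bellman equation of a diffusion in a heterogeneous medium whose drift is controlled at a power cost, see \cite{LL}. Equation \eqref{div} contains the $p$-Laplacian of every metric which is uniformly equivalent to a given one.

For the Laplacian, Lions \cite{Lions} proved the Liouville property for all $m>1$ by the Bernstein method; see also Peletier and Serrin \cite{PS}. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} obtained it for $C^1$ solutions of $\Delta_pu=|\nabla u|^m$, $m>p-1$, from the estimate
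\begin{equation}\label{bern}
|\nabla u(x)|\le C\,\mathrm{dist}(x,\partial\Omega)^{-\beta},\qquad \beta:=\frac1{m-p+1}.
\end{equation}
Versions on manifolds with nonnegative Ricci curvature are in \cite{BGV,HHW}. Gradient bounds for translation invariant fully nonlinear operators are in \cite{BDL}, and Bhakta, Biswas and Filippucci \cite{BBF} treated the $(p,q)$-Laplacian. Lions' theorem is also a basic tool in blow-up proofs of maximal regularity, see for instance \cite{CV}.

These results use translation invariance or a curvature bound. For the equation without gradient term neither is needed: the Liouville theorem for positive harmonic functions extends to measurable coefficients \cite{Moser,KS}, and to metrics uniformly equivalent to one with nonnegative Ricci curvature \cite{Gr,SC}. It is natural to ask whether Lions' theorem is stable in the same way.

To our knowledge, only the following is known under \eqref{struct}. The test function method of Mitidieri and Pohozaev \cite{MP} gives the Liouville property for \eqref{div} in $\R^N$ when $m\le N(p-1)/(N-1)$. Results of this kind for inequalities, including fully nonlinear ones, are discussed in \cite{CG,Go}. For the model equation with $m=p$, an exponential substitution removes the gradient term. For $m>p$, subsolutions satisfy a universal H\"older estimate \cite{CLP,DP}, but on the whole space this only bounds their growth.

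The difficulty is that the equation cannot be differentiated, and that the question cannot be decided by one inequality alone. For example, $\Delta u\ge|\nabla u|^m$ has nonconstant smooth entire solutions as soon as $m>N/(N-1)$. We therefore use the two inequalities separately. The first shows that a solution comes close to its supremum in every ball. The second shows that a deep well of the solution must have a deeper one nearby.

Let $\cM^\pm$ be the Pucci operators, that is, the supremum and the infimum of $\tr(BX)$ over $\lambda I\le B\le\Lambda I$.

\begin{definition}\label{def}
A solution of \eqref{div} in $\Omega$ is a function $u\in C(\Omega)\cap W^{1,\max\{p,m\}}_{\rm loc}(\Omega)$ which satisfies the equation in the sense of distributions. A solution of \eqref{nondiv} is a continuous viscosity solution of
\begin{equation}\label{pucci}
\cM^-(D^2u)\le|\nabla u|^m\le\cM^+(D^2u).
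\end{equation}
\end{definition}

The second notion includes the $C^2$ solutions of \eqref{nondiv}. It also includes the viscosity solutions of $F(x,D^2u)=|\nabla u|^m$, for uniformly elliptic $F$ with $F(x,0)=0$.

Our first result is set on a complete connected Riemannian manifold $M$ such that, for all balls $B_r$ and all smooth $f$,
\begin{equation}\label{PI}
|B_{2r}|\le C_M|B_r|,\qquad \int_{B_r}|f-f_{B_r}|^p\le C_Mr^p\int_{B_r}|\nabla f|^p.
\end{equation}
Here $f_{B_r}$ is the mean of $f$. These conditions hold for every metric uniformly equivalent to a complete metric with nonnegative Ricci curvature, see \cite{SC,HK}.

\begin{theorem}\label{th1}
Assume \eqref{struct}, \eqref{PI} and $p-1<m\le p$. Let $u$ be a solution of \eqref{div} in an open set $\Omega\subset M$. Then:
\begin{enumerate}
\item[(i)] There are constants $C,D_1$, depending only on $p,m,\lambda,\Lambda,\bar b,C_M$, such that
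\begin{equation}\label{osc}
\osc_{B_R(x_0)}u\le CR^{-\frac{p-m}{m-p+1}}\qquad\text{whenever } B_{D_1R}(x_0)\subset\Omega.
\end{equation}
\item[(ii)] If $\Omega=M$, then $u$ is constant.
\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{osc} is the integrated form of \eqref{bern}. Continuity cannot simply be dropped from Definition \ref{def}. Indeed, if $p=2$, $N\ge3$ and $m<2$ is close to $2$, then $-c|x|^{1-\beta}$ is a $W^{1,2}_{\rm loc}$ solution of $\Delta u=|\nabla u|^m$ for a suitable $c>0$.
\end{remark}

In Euclidean space we obtain the complete answer. Set
$$m_*:=\max\Bigl\{p,\ \frac{N(p-1)}{N-1}\Bigr\}.$$

\begin{theorem}\label{th2}
Let $N\ge2$ and $m>p-1>0$.
\begin{enumerate}
\item[(i)] If $m\le m_*$, then every solution of \eqref{div} in $\R^N$ is constant, for all $\mathcal A$ and $b$ satisfying \eqref{struct}.
\item[(ii)] If $m>m_*$, then there is a smooth metric $g$ on $\R^N$, uniformly equivalent to the Euclidean one, such that
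$$u(x)=x_1(1+|x|^2)^{-\beta/2}$$
solves $\Delta_{p,g}u=|\nabla_gu|_g^m$ in $\R^N$.
\end{enumerate}
\end{theorem}

\begin{remark}
In coordinates, and after multiplication by a constant, the equation in {\rm(ii)} has the form \eqref{div}. For $m>m_*$ the Euclidean equation has the well-known weak solution $c|x|^{1-\beta}$, which is not $C^1$ and does not contradict \cite{BGV}. The solution in {\rm(ii)} is smooth and has no critical points. Thus Lions' theorem is stable under uniformly equivalent changes of the Euclidean metric exactly when $m\le2$.
\end{remark}

For nondivergence operators the threshold does not depend on the dimension.

\begin{theorem}\label{th3}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] If $1<m\le2$, then every solution of \eqref{nondiv} in $\Omega\subset\R^N$ satisfies \eqref{osc} with $p=2$ and constants depending only on $N,m,\lambda,\Lambda$. If $\Omega=\R^N$, the solution is constant.
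\item[(ii)] If $m>2$, then there is a smooth uniformly elliptic matrix $A$ such that \eqref{nondiv} has a smooth solution in $\R^N$ without critical points.
\end{enumerate}
\end{theorem}

\begin{remark}
The solution in {\rm(ii)} depends on two variables and grows sublinearly. In the plane, sublinear entire solutions of $\tr(AD^2u)=0$ are constant, by the interior $C^{1,\gamma}$ estimate for measurable coefficients \cite[Chapter 12]{GT}. So this example is not a perturbation of a linear one.
\end{remark}

Our last theorem shows that the superquadratic counterexamples need the ellipticity ratio to stay away from $1$.

\begin{theorem}\label{th4}
Let $m>2$ and assume
\begin{equation}\label{cordes}
(N-1)\Bigl(\sqrt{\Lambda/\lambda}-1\Bigr)^2<\frac4{m-1}.
\end{equation}
Then every solution of \eqref{nondiv} in $\R^N$ is constant.
\end{theorem}

\begin{remark}
For $\lambda=\Lambda$, Theorems \ref{th3}{\rm(i)} and \ref{th4} give back Lions' theorem. We do not claim that \eqref{cordes} is optimal, and we do not determine the best ratio $\Lambda/\lambda$ for a given $m>2$.
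\end{remark}

Section 2 collects the Harnack in Section 2 collects the Harnack inequalities that we use and proves a one-sided estimate. Section 3 proves Theorems \ref{th1} and \ref{th3}(i). Sections 4 and 5 contain the proofs of Theorems \ref{th2} and \ref{th3}(ii), and Section 6 that of Theorem \ref{th4}.

\section{Preliminary results}

In this section and the next we treat the two equations together. In the nondivergence case it is understood that $M=\R^N$, $p=2$ and $\bar b=1$. Constants depend only on the data listed in the theorems.

In the divergence case, for a continuous $w\in W^{1,p}_{\rm loc}$, we write $\cL w\ge f$ (respectively $\cL w\le f$) if there is a measurable vector field $V$ with
\begin{equation}\label{V}
V\cdot\nabla w\ge\lambda|\nabla w|^p,\qquad |V|\le\Lambda|\nabla w|^{p-1},
\end{equation}
and $\dv V\ge f$ (respectively $\dv V\le f$) weakly. In the nondivergence case, $\cL w\ge f$ means $\cM^+(D^2w)\ge f$ and $\cL w\le f$ means $\cM^-(D^2w)\le f$, in the viscosity sense. In both cases $\cL w\ge f$ is equivalent to $\cL(-w)\le-f$, and a solution satisfies
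\begin{equation}\label{two}
\cL u\ge|\nabla u|^m,\qquad \cL u\le\bar b|\nabla u|^m.
\end{equation}
Since $\beta m=\beta(p-1)+1$, both \eqref{two} and \eqref{PI} are unchanged if lengths are divided by $\ell>0$ and $u$ is multiplied by $\ell^{\beta-1}$.

For constants $a>0$ and $f_0\ge0$, we have
\begin{align}
w\ge0,\quad \cL w\le(p-1)\lambda a|\nabla w|^p+f_0\ &\Longrightarrow\ \cL(1-e^{-aw})\le a^{p-1}f_0,\label{c1}\\
\cL w\le-(p-1)\Lambda a|\nabla w|^p\ &\Longrightarrow\ \cL e^{aw}\le0,\label{c2}\\
\cL w\ge-(p-1)\lambda a|\nabla w|^p\ &\Longrightarrow\ \cL e^{aw}\ge0.\label{c3}
\end{align}
Indeed, if $\Phi'>0$, then the field $\Phi'(w)^{p-1}V$ satisfies \eqref{V} for $\Phi(w)$, and its divergence is
$$\Phi'(w)^{p-1}\Bigl(\dv V+(p-1)\frac{\Phi''(w)}{\Phi'(w)}\,V\cdot\nabla w\Bigr).$$
In the nondivergence case, one applies $\cM^-(X+Y)\le\cM^-(X)+\cM^+(Y)$ and $\cM^+(X+Y)\ge\cM^+(X)+\cM^-(Y)$ to test functions.

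\begin{lemma}\label{harnack}
There are $D\ge16$ and $s_0>0$ such that the following hold for continuous functions $w$ in $B_{Dr}$.
\begin{enumerate}
\item[(a)] If $\cL w\ge0$, then for every $s>0$
$$\sup_{B_r}w\le C_s\Bigl(\fint_{B_{2r}}w_+^s\Bigr)^{1/s}.$$
\item[(b)] If $w\ge0$ and $\cL w\le f_0$ for a constant $f_0\ge0$, then
$$\Bigl(\fint_{B_{2r}}w^{s_0}\Bigr)^{1/s_0}\le C\Bigl(\inf_{B_r}w+(f_0r^p)^{\frac1{p-1}}\Bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the nondivergence case these are the local maximum principle and the weak Harnack inequality \cite[Theorem 4.8]{CC}.

In the divergence case, let $\cL w\ge0$ and let $\varphi\ge0$ have compact support. Testing with $\varphi$, and using \eqref{V} and H\"older's inequality, we get
$$\int_{\{\varphi\ne0\}}|\nabla w|^p\le(\Lambda/\lambda)^p\int_{\{\varphi\ne0\}}|\nabla(w-\varphi)|^p.$$
Thus $w$ is a quasisubminimizer. In the same way, $\cL w\le0$ makes $w$ a quasisuperminimizer. For these classes, (a) and the case $f_0=0$ of (b) are proved in \cite{KSh,KM} on doubling spaces with a Poincar\'e inequality of some exponent smaller than $p$. That inequality follows from \eqref{PI} by \cite{KZ}.

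If $f_0>0$, put $T=Dr$ and $p'=p/(p-1)$, and define $k$ by $(kp')^{p-1}=f_0T^p$. On $B_T\times(-T,T)$ consider
$$W(x,t)=w(x)+k\bigl(1-|t/T|^{p'}\bigr).$$
The field $(V,|W_t|^{p-2}W_t)$ has nonpositive divergence. It satisfies \eqref{V} for $W$, with constants depending only on $\lambda,\Lambda,p$. The product $M\times\R$ again satisfies \eqref{PI}, and $w\le W\le w+k$. Hence (b) follows from the case $f_0=0$ on $M\times\R$, after enlarging $D$.
\end{proof}

The next lemma uses only the first inequality in \eqref{two}, and holds for every $m>p-1$. The barrier in its proof is of the type used in \cite{LL,CLP}. The energy bound \eqref{energy} is the usual test function estimate of \cite{MP,DP}.

\begin{lemma}\label{oneside}
If $\cL u\ge|\nabla u|^m$ in $B_{2Dr}$, then
$$\sup_{B_{2r}}u\le\sup_{B_r}u+Cr^{1-\beta}.$$
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Let $k=\sup_{B_1}u$.

\emph{Nondivergence case.} Let $\phi(x)=K(3-|x|)^{-\beta}$. For $1\le|x|<3$,
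$$\cM^+(D^2\phi)\le CK(3-|x|)^{-\beta-2},\qquad |\nabla\phi|^m=(\beta K)^m(3-|x|)^{-\beta-1-m}.$$
Since $m>1$, we have $\cM^+(D^2\phi)<|\nabla\phi|^m$ if $K$ is large. So $u-\phi$ has no local maximum in $1<|x|<3$. As it tends to $-\infty$ when $|x|\to3$, we get $u\le k+\phi\le k+K$ in $B_2$.

\emph{Divergence case.} Let $\eta$ be a Lipschitz cut-off function. We test with $\eta^{m\beta}$ and apply H\"older's inequality with the conjugate exponents $m/(p-1)$ and $m\beta$. This gives
\begin{equation}\label{test}
\int|\nabla u|^m\eta^{m\beta}\le C\Bigl(\int_{\{\nabla\eta\ne0\}}|\nabla u|^m\eta^{m\beta}\Bigr)^{\frac{p-1}m}\Bigl(\int|\nabla\eta|^{m\beta}\Bigr)^{\frac1{m\beta}},
\end{equation}
and therefore
\begin{equation}\label{energy}
\int|\nabla u|^m\eta^{m\beta}\le C\int|\nabla\eta|^{m\beta}.
\end{equation}
In particular, $\fint_{B_8}|\nabla u|^{p-1}\le C$.

For $H>0$ let $w=\min\{(u-k)_+,H\}$. We now test with $w\eta$, where $\eta=1$ on $B_4$ and $\eta$ is supported in $B_8$, and we discard the nonnegative term $|\nabla u|^mw\eta$. We obtain
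$$\fint_{B_4}|\nabla w|^p\le CH\fint_{B_8}|\nabla u|^{p-1}\le CH.$$
Since $w=0$ on $B_1$, \eqref{PI} yields $\fint_{B_4}w^p\le CH$. Hence
$$\bigl|\{u\ge k+H\}\cap B_4\bigr|\le CH^{1-p}|B_4|\qquad\text{for all }H>0.$$
It follows that $\fint_{B_4}(u-k)_+^{(p-1)/2}\le C$. Lemma \ref{harnack}(a), applied to $u-k$, concludes the proof.
\end{proof}

\section{The case $m\le p$: proof of Theorems \ref{th1} and \ref{th3}(i)}

Let $u$ satisfy \eqref{two} in $B_{D_1R}(x_0)$, where $D_1=2D^2$. Balls without an indicated centre are centred at $x_0$.

\medskip
\noindent{\bf Case 1: $m<p$.} Put
$$\sigma=\beta-1=\frac{p-m}{m-p+1}>0,\qquad v=\sup_{B_{2R}}u-u.$$
Then $v\ge0$ in $B_{2R}$. Let $z\in B_{2R}$ and $0<r\le R$. We apply Lemma \ref{oneside} at $z$ with radii $r,2r,4r,\dots$, until the radius $4R$ is reached. The errors form a convergent geometric series, so
\begin{equation}\label{inf}
\inf_{B_r(z)}v\le C_1r^{-\sigma}.
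\end{equation}
Define $K$ by $C_1K^{-\sigma}=1/2$.

We claim that there is $\varepsilon\in(0,1)$, depending only on the data, with the following property. If $v(z)>0$, $\ell=v(z)^{-1/\sigma}$ and $d(z,x_0)+DK\ell\le2R$, then
\begin{equation}\label{growth}
\sup_{B_{DK\ell}(z)}v>(1+\varepsilon)v(z).
\end{equation}

By scaling we may assume $\ell=v(z)=1$. If \eqref{growth} fails, then $w=1+\varepsilon-v$ satisfies \eqref{two} and
$$0\le w\le2\ \text{ in }B_{DK}(z),\qquad w(z)=\varepsilon,\qquad \sup_{B_K(z)}w\ge\frac12.$$
The last inequality comes from \eqref{inf}. For $a\ge1$, Young's inequality gives
$$\cL w\le\bar b|\nabla w|^m\le(p-1)\lambda a|\nabla w|^p+Ca^{-\frac m{p-m}}.$$
By \eqref{c1}, the function $\tilde w=1-e^{-aw}$ satisfies
$$\cL\tilde w\le Ca^{-(p-1)\mu},\qquad \mu:=\frac m{(p-1)(p-m)}-1.$$
Note that $\mu>0$ precisely because $m>p-1$. Moreover, $w/4\le\tilde w\le aw$. We apply Lemma \ref{harnack}(a) to $w$ with $s=s_0$, and then Lemma \ref{harnack}(b) to $\tilde w$:
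$$\frac12\le C\Bigl(\fint_{B_{2K}(z)}\tilde w^{s_0}\Bigr)^{1/s_0}\le C\bigl(a\varepsilon+a^{-\mu}\bigr).$$
Here $C$ is independent of $a$ and $\varepsilon$. Choosing first $a$ large and then $\varepsilon$ small, we reach a contradiction. This proves the claim.

Let $C_2=DK\sum_{j\ge0}(1+\varepsilon)^{-j/\sigma}$, and suppose that $v(z_0)\ge(C_2/R)^\sigma$ for some $z_0\in B_R$. By induction, \eqref{growth} gives points $z_j$ with
$$v(z_j)\ge(1+\varepsilon)^jv(z_0),\qquad d(z_{j+1},z_j)<DK\,v(z_j)^{-1/\sigma}.$$
The radii on the right add up to at most $R$. So the claim applies at every step, and all the $z_j$ lie in $B_{2R}$. This is impossible, since $v$ is bounded there. Therefore
$$\osc_{B_R}u\le\sup_{B_R}v\le(C_2/R)^\sigma,$$
which is \eqref{osc}. If $\Omega=M$, we let $R\to\infty$ and find that $u$ is constant.

\medskip
\noindent{\bf Case 2: $m=p$.} Now $\beta=1$. Put $v=\sup_{B_{DR}}u-u$. Finitely many applications of Lemma \ref{oneside} give $\inf_{B_R}v\le C$. Let
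$$a_1=\frac1{(p-1)\Lambda},\qquad a_2=\frac{\bar b}{(p-1)\lambda}.$$
By \eqref{c2} and \eqref{c3}, $\cL e^{a_1v}\le0$ and $\cL e^{a_2v}\ge0$. Lemma \ref{harnack}(a) with $s=s_0a_1/a_2$, followed by Lemma \ref{harnack}(b), yields
$$\sup_{B_R}e^{a_1v}\le C\Bigl(\fint_{B_{2R}}e^{s_0a_1v}\Bigr)^{1/s_0}\le C\inf_{B_R}e^{a_1v}\le C.$$
This is \eqref{osc}.

If $\Omega=M$, it follows that $u$ is bounded. Let $w=u-\inf_Mu$. Then $\cL w\ge0$, while $\tilde w=1-e^{-a_2w}$ is comparable to $w$ and satisfies $\cL\tilde w\le0$ by \eqref{c1}. Lemma \ref{harnack} gives $\sup_{B_R}w\le C\inf_{B_R}w$ for every $R$. Letting $R\to\infty$, we obtain $w\equiv0$. \hfill$\square$

\section{Proof of Theorem \ref{th2}}

(i) If $m\le p$, we apply Theorem \ref{th1}. For $m\le N(p-1)/(N-1)$, that is, $m\beta\ge N$, we recall the argument of \cite{MP}. Take $\eta=1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\eta|\le2/R$. Then $\int|\nabla\eta|^{m\beta}$ is bounded for $R\ge1$, so $\nabla u\in L^m(\R^N)$ by \eqref{energy}. The right side of \eqref{test} now tends to zero as $R\to\infty$, and $\nabla u=0$.

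\medskip
(ii) The assumption $m>m_*$ means that
$$\beta<1\qquad\text{and}\qquad\tau:=\beta(p-1)<N-1.$$
Write $r=|x|$ and $\langle x\rangle=(1+r^2)^{1/2}$. The symbol $\asymp$ denotes a two-sided bound with positive constants on all of $\R^N$. The function $u$ is a smooth version of Meyers' example \cite{Me} for linear equations. We first construct a flux for $u$, and then read off the metric.

\emph{Step 1: the flux.} Let $k(r)=\langle x\rangle^{-\beta}$ and $h(r)=\langle x\rangle^{-\tau}$. Split $e_1=e^\parallel+e^\perp$, where $e^\parallel=x_1x/r^2$. Then
$$\nabla u=(k+rk')e^\parallel+ke^\perp.$$
Define
$$V_0=he^\parallel+\Bigl(h+\frac{rh'}{N-1}\Bigr)e^\perp=\Bigl(h+\frac{rh'}{N-1}\Bigr)e_1-\frac{h'}{(N-1)r}\,x_1x.$$
This field is smooth, and
$$\dv V_0=\frac{x_1}{(N-1)r}\bigl[(Nh'+rh'')-(rh''-h')-(N+1)h'\bigr]=0.$$
We have
$$(1-\beta)k\le k+rk'\le k,\qquad \Bigl(1-\frac\tau{N-1}\Bigr)h\le h+\frac{rh'}{N-1}\le h.$$
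Consequently $|\nabla u|\asymp k$, $|V_0|\asymp h$ and $V_0\cdot\nabla u\asymp hk$. Also,
$$\dv\bigl(x\langle x\rangle^{-\tau-1}\bigr)=\Bigl(N-(\tau+1)\frac{r^2}{1+r^2}\Bigr)\langle x\rangle^{-\tau-1}\asymp\langle x\rangle^{-\tau-1}.$$
Hence, for a small fixed $\varepsilon>0$, the field $V=V_0+\varepsilon x\langle x\rangle^{-\tau-1}$ satisfies
\begin{equation}\label{flux}
|V|\asymp\langle x\rangle^{-\tau},\qquad V\cdot\nabla u\asymp\langle x\rangle^{-\tau-\beta},\qquad \dv V\asymp\langle x\rangle^{-\tau-1}.
\end{equation}

\emph{Step 2: the metric.} Define the smooth positive functions
$$G=\Bigl(\frac{\dv V}{V\cdot\nabla u}\Bigr)^{\frac1{m-p}},\qquad J=\frac{V\cdot\nabla u}{G^p},\qquad c=\Bigl(\frac{JG}{|\nabla u|}\Bigr)^{\frac2{N-1}}.$$
Since $1-\beta=\beta(m-p)$ and $\tau+\beta=\beta p$, \eqref{flux} gives $G\asymp\langle x\rangle^{-\beta}\asymp|\nabla u|$ and $J\asymp c\asymp1$. Let
$$\pi\xi=\xi-\frac{\nabla u\cdot\xi}{\nabla u\cdot V}\,V$$
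be the projection onto $(\nabla u)^\perp$ along $V$, and set
$$g(\xi,\xi)=G^{-2}(\nabla u\cdot\xi)^2+c\,|\pi\xi|^2.$$
By \eqref{flux}, the angle between $V$ and $(\nabla u)^\perp$ is bounded below. So $g$ is a smooth metric, uniformly equivalent to the Euclidean one.

Computing in a basis made of $V$ and an orthonormal basis of $(\nabla u)^\perp$, we find that the volume density of $g$ is $G^{-1}|\nabla u|\,c^{(N-1)/2}=J$. Moreover, $g(V,\xi)=G^{-2}(V\cdot\nabla u)\,\nabla u\cdot\xi$ for all $\xi$. Thus
$$\nabla_gu=\frac{G^2}{V\cdot\nabla u}\,V,\qquad |\nabla_gu|_g=G.$$
We conclude that
$$\Delta_{p,g}u=\frac1J\dv\bigl(JG^{p-2}\nabla_gu\bigr)=\frac{\dv V}J=G^m=|\nabla_gu|_g^m.$$
\hfill$\square$

\section{Nondivergence operators with $m>2$: proof of Theorem \ref{th3}(ii)}

It is enough to treat $N=2$, since we can add dummy variables and complete $A$ by an identity block. Here $\beta=1/(m-1)\in(0,1)$, and we put $\alpha=1-\beta$. As in Safonov's linear example in three dimensions \cite{Sa}, we construct a homogeneous function first and choose the coefficients afterwards. Since the right side of \eqref{nondiv} is positive, the Hessian only needs one positive eigenvalue.

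\medskip
\emph{Step 1: a homogeneous function in the plane.} Choose a smooth, odd, $2\pi$-periodic function $\varphi$ such that
\begin{itemize}
\item $0<\varphi<\pi/2$ on $(0,\pi)$, $\varphi'<1$ everywhere, and $\varphi'(\pi)<0$;
\item $\varphi'>0$ on $[0,3\pi/4]$, and $\varphi(\theta)=\pi/4+\beta(\theta-3\pi/4)$ near $3\pi/4$.
\end{itemize}
Such a function is obtained by rounding the corners of a piecewise linear one.

Put $\vartheta(\theta)=\theta-\varphi(\theta)$. This function is strictly increasing. In $[-\pi,\pi]$, $\cos\vartheta$ is positive for $|\theta|<3\pi/4$ and negative for $|\theta|>3\pi/4$. Near $\pm3\pi/4$ we have $\vartheta'=\alpha$. Therefore $(\vartheta'-\alpha)\tan\vartheta$ extends to a smooth, odd, periodic function, and
$$H(\theta)=\exp\int_0^\theta(\vartheta'-\alpha)\tan\vartheta$$
is smooth, positive, even and periodic. It satisfies $(H\cos\vartheta)'=-\alpha H\sin\vartheta$.

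In the plane with coordinates $(x_1,\varrho)=(r\cos\theta,r\sin\theta)$, define
$$W=\alpha^{-1}r^\alpha H(\theta)\cos\vartheta(\theta).$$
This function is smooth away from the origin and even in $\varrho$, and
\begin{equation}\label{gradW}
\nabla W=r^{-\beta}H\,(\cos\vartheta\,e_r-\sin\vartheta\,e_\theta)=r^{-\beta}H\,(\cos\varphi,\sin\varphi).
\end{equation}
In particular,
\begin{equation}\label{signs}
W_{x_1}>0,\qquad W_\varrho/\varrho>0.
\end{equation}
The quotient extends with positive values to $\varrho=0$, $x_1\ne0$, because $\varphi'(0)>0>\varphi'(\pi)$.

We claim that $D^2W$ has a positive eigenvalue at every point. By homogeneity, $D^2We_r=-\beta\nabla W/r$. There are three cases.
\begin{itemize}
\item If $\cos\vartheta>0$, take $\xi=(-\sin\varphi,\cos\varphi)$. By \eqref{gradW}, $D^2W\xi\cdot\xi=r^{-\beta-1}H\varphi'\cos\vartheta>0$.
\item If $\cos\vartheta<0$, then $D^2We_r\cdot e_r=-\beta r^{-\beta-1}H\cos\vartheta>0$.
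\item If $\cos\vartheta=0$, then $D^2We_r\cdot e_r=0$ and $D^2We_r\ne0$, so $D^2W$ is indefinite.
\end{itemize}

\medskip
\emph{Step 2: removing the singularity.} For $(x,y)\in(\R^2\times\R)\setminus\{0\}$ let
$$U(x,y)=W(x_1,\varrho),\qquad\varrho=\sqrt{x_2^2+y^2}.$$
Since $W$ is even in $\varrho$, the function $U$ is smooth. It is homogeneous of degree $\alpha$, and $U_{x_1}>0$.

The $2\times2$ matrix $D_x^2U$ has a positive eigenvalue everywhere. If $x_2=0$, then $U_{x_2x_2}=W_\varrho/\varrho>0$ by \eqref{signs}. If $x_2\ne0$, then
$$D_x^2U\,\xi\cdot\xi=D^2W\zeta\cdot\zeta+\frac{W_\varrho}\varrho\,\frac{y^2}{\varrho^2}\,\xi_2^2,\qquad\zeta=\Bigl(\xi_1,\frac{x_2}\varrho\,\xi_2\Bigr).$$
The last term is nonnegative and the map $\xi\mapsto\zeta$ is onto, so Step 1 applies.

\medskip
\emph{Step 3: the coefficients.} At each point of the unit sphere of $\R^3$ there is a positive definite matrix $B$ with $\tr(BD_x^2U)>0$. Namely, take $B=I+t\,\xi\otimes\xi$, where $\xi$ is a positive direction and $t$ is large. The inequality is open in the point and linear in $B$. A partition of unity therefore gives a smooth positive definite field $B(x,y)$, homogeneous of degree zero, with the same property. Set
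$$\tilde A=\frac{|\nabla_xU|^m}{\tr(BD_x^2U)}\,B.$$
Because $\beta m=\beta+1$, this smooth positive definite field is also homogeneous of degree zero. By compactness of the sphere, it is uniformly elliptic. Then $A(x)=\tilde A(x,1)$ and $u(x)=U(x,1)$ are smooth in $\R^2$, they satisfy \eqref{nondiv}, and $u_{x_1}>0$. \hfill$\square$

\section{Small ellipticity ratio: proof of Theorem \ref{th4}}

We use the doubling of variables of Ishii and Lions \cite{IL}. The device of deducing a Liouville theorem from a H\"older test function whose constant tends to zero is taken from \cite[Section 5]{BBF}, where it is applied to bounded solutions of translation invariant equations. Our choice of square roots of the two diffusion matrices is an analytic form of coupling by reflection, compare \cite{LR}.

Let $\alpha=1-\beta=(m-2)/(m-1)$. Summing Lemma \ref{oneside} over the radii $2^{-j}|x-y|$, we recover the estimate of \cite{CLP}:
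\begin{equation}\label{holder}
|u(x)-u(y)|\le C_0|x-y|^\alpha\qquad\text{for all }x,y\in\R^N.
\end{equation}
By \eqref{cordes}, we can fix $\gamma\in(\alpha,1)$ such that
$$c_0:=4\lambda(1-\gamma)-(N-1)\bigl(\sqrt\Lambda-\sqrt\lambda\bigr)^2>0.$$
We claim that there is a constant $K$, independent of the entire solution $u$, such that
\begin{equation}\label{claim}
u(x)-u(y)\le K|x-y|^\gamma\qquad\text{for }|x|\le1,\ y\in\R^N.
\end{equation}
This implies the theorem. Indeed, $R^{-\alpha}u(R\,\cdot)$ also satisfies \eqref{pucci}, so
$$|u(x)-u(y)|\le KR^{\alpha-\gamma}|x-y|^\gamma\qquad\text{for }x,y\in B_R,$$
and the right side tends to zero as $R\to\infty$.

To prove \eqref{claim}, let $K\ge\max\{C_0,1/\gamma\}$ and $\psi(x)=C_0(|x|-1)_+^3$. Suppose that
$$\Phi(x,y)=u(x)-u(y)-K|x-y|^\gamma-\psi(x)$$
is positive somewhere. By \eqref{holder}, this is only possible where $0<|x-y|<1$ and $|x|<2$. So $\Phi$ has a positive maximum at some point $(\bar x,\bar y)$. Put
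$$d=|\bar x-\bar y|,\qquad e=\frac{\bar x-\bar y}d,\qquad q=K\gamma d^{\gamma-1}e,\qquad \tilde q=q+\nabla\psi(\bar x).$$
Below, $C$ does not depend on $K$ or $u$. We have $|q|\ge K\gamma$ and $|\nabla\psi(\bar x)|+|D^2\psi(\bar x)|\le C$. Hence $|q|/2\le|\tilde q|\le2|q|$ if $K$ is large.

In an orthonormal basis whose last vector is $e$, the Hessian of $K|\cdot|^\gamma$ at $\bar x-\bar y$ is
$$Z=\frac{|q|}d\,\mathrm{diag}(1,\dots,1,\gamma-1).$$
We apply \cite[Theorem 3.2]{CIL} to $u-\psi$ and $u$, with a sufficiently small parameter. It gives symmetric matrices $X,Y$ such that $(\tilde q,X)\in\bar J^{2,+}u(\bar x)$, $(q,Y)\in\bar J^{2,-}u(\bar y)$ and
\begin{equation}\label{matrix}
\bigl(X-D^2\psi(\bar x)\bigr)\xi\cdot\xi-Y\zeta\cdot\zeta\le(Z+I)(\xi-\zeta)\cdot(\xi-\zeta)\qquad\text{for all }\xi,\zeta\in\R^N.
\end{equation}
By \eqref{pucci}, there are matrices $\lambda I\le A_1,A_2\le\Lambda I$ with
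\begin{equation}\label{visc}
\tr(A_1X)\ge|\tilde q|^m,\qquad \tr(A_2Y)\le|q|^m.
\end{equation}

\emph{The gradient terms.} Taking $\zeta=0$ in \eqref{matrix}, we get $X\le C(|q|/d)I$. The first inequality in \eqref{visc} then gives $|q|^{m-1}\le C/d$. Consequently,
\begin{equation}\label{grad}
|q|^m-|\tilde q|^m\le C|q|^{m-1}\le\frac Cd.
\end{equation}

\emph{The second order terms.} Write
$$A_i=\begin{pmatrix}A_i'&a_i\\ a_i^T&t_i\end{pmatrix},\qquad
S_i=\begin{pmatrix}(A_i')^{1/2}&0\\ a_i^T(A_i')^{-1/2}&(-1)^is_i\end{pmatrix},\qquad s_i=\bigl(t_i-a_i^T(A_i')^{-1}a_i\bigr)^{1/2},$$
where $A_i'$ has size $(N-1)\times(N-1)$. Then $S_iS_i^T=A_i$ and $s_i^2=1/(A_i^{-1})_{NN}\ge\lambda$.

The squared entries in the first $N-1$ rows of $S_1-S_2$ add up to at most $(N-1)(\sqrt\Lambda-\sqrt\lambda)^2$. Those in the last row add up to at least $(s_1+s_2)^2\ge4\lambda$. We apply \eqref{matrix} to corresponding columns of $S_1$ and $S_2$, and add the results:
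$$\tr(A_1X)-\tr(A_2Y)\le C-c_0\frac{|q|}d.$$
Together with \eqref{visc}, \eqref{grad} and $d<1$, this gives $c_0|q|\le C$. Since $|q|\ge K\gamma$, we have a contradiction for large $K$. This proves \eqref{claim}, and the theorem. \hfill$\square$

\end{document}
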